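\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym,amsthm}
\usepackage[english]{babel}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem*{Main}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}\newcommand{\bz}{\mathbf z}

\begin{document}

\title{Bol loops of arbitrary dimension as sections in simple and
reductive Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
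We classify up to isotopism the connected differentiable Bol loops whose left
translations generate a simple Lie group. No bound on the dimension is assumed.
Besides Lie groups, Bruck loops of hyperbolic type and octonion Moufang loops,
there are exactly two further simple loops, of dimensions $15$ and $28$, and
their double coverings. We also determine all Lie triple systems of global Bol
loops whose left translations generate a reductive Lie group, and we describe
the Bol loops on semisimple group spaces by simply transitive actions.
\end{abstract}

\section{Introduction}

A local differentiable Bol loop is given by a symmetric space together with a
subalgebra complementary to its Lie triple system (cf.\ \cite{MS}, \cite{NS}).
Such complements are plentiful, but few of them belong to global loops. The
basic problem of the global theory is therefore to decide which symmetric spaces
carry a Bol loop, and in how many ways.

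So far this has mainly been studied in small dimensions. Figula \cite{F1}
investigated the $3$-dimensional connected Bol loops $L$ for which the group
$G(L)$ generated by the left translations is non-solvable; the solvable case is
treated in \cite{F3}. For simple $G(L)$ her theorem gives a single isotopism
class of proper loops, that of the hyperbolic space loop. In \cite{F2} she passed
to semisimple groups with $\dim G(L)\le 9$. The loops found there are built from
Lie groups and from the Bruck loops of hyperbolic type, which live on the
Riemannian symmetric spaces of non-compact type. G.~P.~Nagy \cite{GN} constructed
simple Bol loops from exact factorizations of groups. One of them is
$3$-dimensional with $G(L)=PSL_2(\R)\times PSL_2(\R)$, so the lists in \cite{F1}
and \cite{F2} are incomplete. Sections in compact groups were studied by Scheerer
\cite{Sch} (cf.\ \cite{NS}, Section 16); among the compact simple groups only
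those locally isomorphic to $SO_8(\R)$ give proper loops. Recently the simple
$3$-dimensional Bol algebras have been classified in \cite{FF}.

Here we remove the restriction on the dimension for simple and reductive groups.
A Lie group is called simple, semisimple or reductive if its Lie algebra has this
property.

\begin{Main}
Let $L$ be a connected differentiable Bol loop with Lie triple system $\bm$.

{\rm a)} If $G(L)$ is simple, then $L$ is a Lie group, or is isotopic to a Bruck
loop of hyperbolic type, or is isotopic to exactly one of ten exceptional loops.
These are the five simply connected loops
\[
\begin{array}{c|c|c|c}
L & G(L) & \text{symmetric pair} & \text{manifold}\\ \hline
\Sigma_7 & SO_8(\R) & (so(8),\,so(7)) & S^7\\
\Sigma_{3,4} & SO_0(4,4) & (so(4,4),\,so(3,4)) & S^3\times\R^4\\
\Sigma_{\CC} & SO_8(\CC) & (so(8,\CC),\,so(7,\CC)) & S^7\times\R^7\\
B_{15} & SO_0(4,4) & (so(4,4),\,so(3)\oplus so(1,4)) & S^3\times\R^{12}\\
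B_{28} & SO_8(\CC) & (so(8,\CC),\,so(7,1)) & S^7\times\R^{21}
\end{array}
\]
and their factor loops by a normal subloop of order $2$, which are simple. The
first three are the Moufang loops of octonions of norm $1$. The loops $B_{15}$,
$B_{28}$ and their simple factor loops are isotopic neither to Moufang loops nor
to Bruck loops.

{\rm b)} If $G(L)$ is reductive, then $\bm$ is the direct sum of an abelian Lie
triple system and of Lie triple systems belonging to
\begin{itemize}
\item[\rm (i)] real simple Lie algebras, with the product $[[X,Y],Z]$,
\item[\rm (ii)] irreducible Riemannian symmetric spaces of non-compact type,
\item[\rm (iii)] the five symmetric pairs of the table.
\end{itemize}
Every such direct sum occurs.

{\rm c)} Let $G(L)$ be semisimple and let all summands be of type {\rm (i)}, so
that $\bm$ is the Lie triple system of a simply connected semisimple group $S$.
Let $\gamma$ be the real Chevalley involution of $S$. Then the universal covering
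of $L$ is the loop on $(S\times S)/H$ with the section $\{(x,x^{-1});\,x\in S\}$,
where $H$ is a closed subgroup acting simply transitively on $S$ by
$(a,b)x=ax\gamma(b)^{-1}$. Every such subgroup defines a Bol loop.
\end{Main}

For $\dim L=3$ part a) gives the isotopism class ${\cal C}_1$ of \cite{F1}, and
for $\dim G(L)\le 9$ it gives the results of \cite{F2} on simple groups. Nagy's
$3$-dimensional loop falls under c). The loops $B_{15}$ and $B_{28}$ appear to be
new. We do not use the classifications in \cite{F1} and \cite{F2}, and we do not
treat non-reductive groups, such as the pseudo-euclidean motion group occurring
in \cite{F1}. In b) we classify the symmetric spaces, not all loops on them. The
last section shows that a reducible symmetric space can carry a simple loop.

Several of our tools come from the theory of Clifford--Klein forms: the
properness criterion and the rank obstruction of Kobayashi \cite{K} (see also
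Benoist \cite{Be}), and the linear transversality condition and the passage to
associated symmetric pairs used for tangential spaces by Kobayashi and Yoshino
\cite{KY} and by Tojo \cite{T}. The four non-compact pairs of the table are known
in that theory as spaces with compact quotients (cf.\ \cite{KY}). The first three
pairs also occur in Wolf's classification of absolute parallelisms \cite{W}.

\section{Bol loops and their symmetric spaces}

A loop $L$ with identity $e$ and left translations $\lambda_x:y\mapsto xy$ is a
Bol loop if every product $\lambda_x\lambda_y\lambda_x$ is a left translation.
Then $\lambda_x^{-1}$ is a left translation too. Loops and isotopisms are assumed
to be differentiable, and $\dim L>0$. For connected $L$ the left translations
generate a connected Lie transformation group $G(L)$, and the map
$x\mapsto\lambda_x$ is differentiable. The tangent space of its image at $1$ is
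the Lie triple system of $L$ (cf.\ \cite{MS}, \cite{NS}). One may also impose our
hypotheses on the topologically generated group, as in \cite{F1}, since a dense
analytic subgroup contains the commutator subgroup.

Let $G$ be a simply connected Lie group with an automorphism $\sigma$ such that
$\sigma^2=1$. Let $\bg=\bk\oplus\bm$ be the decomposition of its Lie algebra into
the $(+1)$- and $(-1)$-eigenspaces. The set
\[ \Lambda=\{g\sigma(g)^{-1};\ g\in G\} \]
is the component of $1$ in $\{g;\ \sigma(g)=g^{-1}\}$. It is a closed submanifold
diffeomorphic to $G/G^\sigma$, with $T_1\Lambda=\bm$ (cf.\ \cite{Lo}). One has
$g\Lambda\sigma(g)^{-1}=\Lambda$; in particular $\lambda\Lambda\lambda=\Lambda$
for $\lambda\in\Lambda$.

We call $(G,\sigma,H)$ a \emph{Bol triple} if $H$ is a closed connected subgroup
and the projection $\Lambda\to G/H$ is a diffeomorphism. Then for every point
$y=\lambda H$, $\lambda\in\Lambda$, the map
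$\nu\mapsto\nu y=\lambda^{-1}(\lambda\nu\lambda)H$ is a diffeomorphism
$\Lambda\to G/H$. Hence $\Lambda$ is sharply transitive, $H$ may be replaced by
any conjugate, and the Lie algebra $\bh$ of $H$ satisfies
\begin{equation}\label{T}
\bg=\bh\oplus\Ad(g)\bm\qquad\text{for all }g\in G
\end{equation}
(cf.\ \cite{F1}, Lemma 3). Each choice of a base point makes $G/H$ a Bol loop
with $\Lambda$ as its set of left translations, and these loops are isotopic.
Every isotope is isomorphic to one of them, because the left translations of a
principal isotope form a set $\Lambda\lambda^{-1}=g\Lambda g^{-1}$, where
$\lambda=g\sigma(g)^{-1}$.

The next lemma is a global form of a standard construction (cf.\ \cite{MS}).

\begin{Lemma}\label{cover}
Every connected Bol loop $L$ is the image of the loop of a Bol triple
$(G,\sigma,H)$ under a covering homomorphism, where $\bm$ is the Lie triple system
of $L$ and $\bk=[\bm,\bm]$. If $G(L)$ is reductive or semisimple, then so is $G$.
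If $G(L)$ is simple, then $L$ is a group or $G$ is the universal covering group
of $G(L)$.
\end{Lemma}

\begin{proof}
The pairs $s_0(x)=(\lambda_x,\lambda_x^{-1})$ generate an arcwise connected, hence
analytic, subgroup $\Gamma$ of $G(L)\times G(L)$. It is invariant under the
interchange $\sigma$ of the factors. For $(a,b)\in\Gamma$ the element $ab^{-1}$
has the form $\lambda_{x_1}\cdots\lambda_{x_r}\lambda_{x_r}\cdots\lambda_{x_1}$,
so it is a left translation. Thus, if $(X,-X)$ is tangent to $\Gamma$, then $X$
lies in the Lie triple system of $L$. The converse follows by differentiating
$s_0$. This identifies $\bm$.

The universal covering group $G$ of $\Gamma$ acts transitively, through the first
projection, on the universal covering $\tilde L$ of $L$. The stabilizer $H$ of a
point $\tilde e$ over $e$ is connected. Lift $s_0$ to $s:\tilde L\to G$ with
$s(\tilde e)=1$. Uniqueness of lifts gives $s(x)\tilde e=x$ and
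$\sigma(s(x))=s(x)^{-1}$. So $s(\tilde L)$ is a closed submanifold of $\Lambda$ of
full dimension, and $s(\tilde L)=\Lambda$. We obtain a Bol triple, and
$\tilde L\to L$ is a homomorphism. The set $\Lambda$ lies in the normal subgroup
belonging to the ideal $\bm+[\bm,\bm]$, and its image generates $\Gamma$. Hence
$\bk=[\bm,\bm]$.

Both projections of $\Gamma$ to $G(L)$ are surjective. This gives the assertion on
reductive and semisimple groups. If $G(L)$ is simple, then either the first
projection is a covering or $\Gamma=G(L)\times G(L)$. In the second case
$\dim L=\dim G(L)$, so the left translations fill $G(L)$ and $L$ is a group.
\end{proof}

\begin{Lemma}\label{normal}
Let $\tilde L$ be the loop of a Bol triple with simple $G$, and let $Z$ be the
centre of $G$. If $\Lambda\cap Z=\{1\}$, then $\tilde L$ is simple. If
$\Lambda\cap Z$ has two elements, then $\tilde L$ has exactly one non-trivial
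proper normal subloop, and this has order $2$.
\end{Lemma}

\begin{proof}
The group $G$ is generated by $\Lambda$, so it permutes the cosets of any proper
normal subloop $N$. The kernel of this action is a proper normal subgroup, hence
central, and it contains the left translations by elements of $N$. These
therefore lie in $\Lambda\cap Z$. If $\Lambda\cap Z=\{1,z\}$, then $z^2=1$ and
$z\Lambda=\Lambda$. Hence $\Lambda$ induces a sharply transitive set on the orbits
of $\langle z\rangle$, which defines a factor loop.
\end{proof}

From now on $G$ is reductive. For the standard structure theory and the lists of
real simple Lie algebras and compact symmetric pairs we refer to \cite{He}. Choose
a Cartan involution $\theta$ of $[\bg,\bg]$ commuting with $\sigma$, and extend it
by the identity on the centre. We write
\[ \bg=\bc\oplus\bp,\qquad \bc=\bz\oplus\bu, \]
where $\bc$ and $\bp$ are the $(+1)$- and $(-1)$-eigenspaces of $\theta$, $\bz$ is
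the centre of $\bc$, and $\bu=[\bc,\bc]$. The subgroup belonging to $\bc$ is
$C=\exp\bz\times U$. Here $\exp\bz$ is a vector group and $U$ is a maximal compact
subgroup of $G$. Orthogonality in $\bu$ and $\bp$ refers to the Cartan--Killing
form. Elements of $\bc$, or of $\bp$, which are conjugate under $G$ are conjugate
under $C$. Mostow's decomposition $G=C\exp(\bp\cap\bm)\exp(\bp\cap\bk)$, in which
the three factors of an element are unique \cite{Mo}, gives
\begin{equation}\label{M}
\Lambda=\{c\exp(X)\sigma(c)^{-1};\ c\in C,\ X\in\bp\cap\bm\}.
\end{equation}
For non-compact simple $G$, the loop of the Bol triple $(G,\theta,C)$ is the Bruck
loop of hyperbolic type.

\begin{Prop}\label{crit}
Let $H$ be a closed connected subgroup with $\dim\bh=\dim\bk$. Then
$(G,\sigma,H)$ is a Bol triple if and only if
\begin{itemize}
\item[\rm (P)] $\Lambda\cap DHD$ is compact for every compact set $D\subset G$, and
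\item[\rm (E)] no non-zero element of $\bm\cap\bu$ is conjugate to an element of
$\bh$.
\end{itemize}
\end{Prop}

\begin{proof}
For a Bol triple, (E) follows from (\ref{T}). Moreover
$(\lambda,y)\mapsto(\lambda y,y)$ is a diffeomorphism
$\Lambda\times G/H\to G/H\times G/H$. Since $\lambda=d_1hd_2$ maps $d_2^{-1}H$ to
$d_1H$, we obtain (P).

Assume (P) and (E), and let $X\in\bm\cap\Ad(g)\bh$. By (P) the closure of
$\exp\R X$ is a torus. It is inverted by $\sigma$, so together with $\sigma$ it
generates a compact group of isometries of $G/C$. This group fixes a point. Being
fixed by $\sigma$, the point has the form $\exp(Y)C$ with $Y\in\bp\cap\bk$. Then
$\Ad(\exp(-Y))X$ lies in $\bm\cap\bc$. As it generates a relatively compact group,
it lies in $\bm\cap\bu$. By (E) we get $X=0$, so (\ref{T}) holds.

Now the curves $g\exp(tX)\sigma(g)^{-1}$, $X\in\bm$, show that $\Lambda\to G/H$ is
a local diffeomorphism. By (P) it is proper, hence a covering. Since $G/H$ is
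simply connected, it is a diffeomorphism.
\end{proof}

Let a group $C$ act linearly on a vector space $E$. A subspace $V$ is a
\emph{common complement} of a subspace $W$ if $E=V\oplus cW$ for all $c\in C$.
Equivalently, the dimensions are complementary and no non-zero vector of $V$ is
conjugate into $W$. In particular $V$ is then a common complement of every
subspace of dimension $\dim W$ whose vectors are conjugate into $W$.

\begin{Lemma}\label{lin}
Let $V$ be a common complement of $W$.

{\rm a)} If the action is orthogonal, then $V^\perp$ is a common complement of
$W^\perp$.

{\rm b)} Let $E=E_1\oplus E_2$ and $W=W_1\oplus W_2$ with $W_i\subset E_i$. Let
$C_1\subset C$ be a subgroup which preserves $E_1$ and acts trivially on $E_2$.
Then $(V+W_2)\cap E_1$ is a common complement of $W_1$ in $E_1$ for $C_1$.
\end{Lemma}

\begin{proof}
For a) take orthogonal complements. For b) intersect
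$E=(V\oplus W_2)\oplus cW_1$, $c\in C_1$, with $E_1$.
\end{proof}

Given a Bol triple, we always conjugate $H$ so that $H\cap U$ is a maximal compact
subgroup of $H$. We put $\bh_0=\bh\cap\bu$, identify $E=\bz\oplus\bp$ with
$\bg/\bu$, and denote by $V$ the image of $\bh$ in $E$. It is invariant under
$\bh_0$.

\begin{Lemma}\label{split}
For the adjoint action of $C$, the subalgebra $\bh_0$ is a common complement of
$\bm\cap\bu$ in $\bu$, and $V$ is a common complement of $\bm\cap E$ in $E$.
\end{Lemma}

\begin{proof}
The groups $U$, $H\cap U$ and $U^\sigma$ are deformation retracts of $G$, $H$ and
$G^\sigma$. Since $G/H$ is diffeomorphic to $G/G^\sigma$, the closed manifolds
$U/(H\cap U)$ and $U/U^\sigma$ are homotopy equivalent. Their dimensions are
therefore equal. So $\dim\bh_0=\dim(\bk\cap\bu)$ and $\dim V=\dim(\bk\cap E)$.
Both assertions now follow from (\ref{T}).
\end{proof}

Finally we recall the real Chevalley involution. By a theorem of Vogan and Adams
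(\cite{Ad}, Theorem 1.2), the group of real points of a connected reductive
algebraic group has an involutory automorphism $\gamma$ which takes every
semisimple element to a conjugate of its inverse within that group. Let $\bs$ be a
real semisimple Lie algebra. We apply the theorem to the simply connected
algebraic group of $\bs$, whose real points form a connected group. After a
conjugation, $\gamma$ commutes with a given Cartan involution. Considering
$\exp tX$ for small $t$ we obtain, with the above notation for $\bs$,
\begin{equation}\label{chev}
\gamma X\in-\Ad(C_{\bs})X\qquad\text{for all }X\in\bc_{\bs}\cup\bp_{\bs}.
\end{equation}

\section{The Lie triple systems of global Bol loops}

Let $(G,\sigma,H)$ be a Bol triple with reductive $G$. We first determine how
$\sigma$ can act on $\bu$.

\begin{Prop}\label{compact}
Let $\ba$ be a $\sigma$-invariant simple ideal of $\bu$ on which $\sigma$ is not
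trivial. Then $(\ba,\bk\cap\ba)\cong(so(8),so(7))$.
\end{Prop}

\begin{proof}
By Lemmas \ref{split} and \ref{lin} there is a subspace $Y\subset\ba$ of dimension
$\dim(\bm\cap\ba)>0$ in which no non-zero element is conjugate into $\bk\cap\ba$.
Hence $\bk\cap\ba$ contains no Cartan subalgebra of $\ba$, and $\sigma|_{\ba}$ is
an outer automorphism.

Let $\ba=su(n)$, $n\ge3$, or $\ba=e_6$. The diagram automorphism is $-w_0$, where
$w_0$ is the longest element of the Weyl group. Up to conjugation, $\bk\cap\ba$
contains its fixed space in a Cartan subalgebra. Suppose that all basic invariant
polynomials of odd degree vanish at $X\in\ba$. Then $X$ is conjugate to $-X$, so
its dominant conjugate is fixed by $-w_0$, and $X$ is conjugate into
$\bk\cap\ba$. The number of these polynomials is $\lfloor (n-1)/2\rfloor$,
respectively $2$. It is smaller than $\dim Y$, which is at least $(n+1)(n-2)/2$,
respectively $26$. By the Borsuk--Ulam theorem they have a common zero on the unit
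sphere of $Y$. This is a contradiction.

There remain the pairs $(so(p+q),so(p)\oplus so(q))$ with odd $p\ge q$ and
$p+q\ge8$. Every singular skew-symmetric matrix is conjugate into
$so(p)\oplus so(q)$. Hence the non-zero elements of $Y$ are invertible, and for
each unit vector $x\in\R^{p+q}$ the map $Y\to x^\perp$, $y\mapsto yx$, is
injective. From $pq\le p+q-1$ we get $q=1$. Then a basis of $Y$ parallelizes
$S^p$. Only $S^1$, $S^3$ and $S^7$ are parallelizable \cite{BM}, so $p=7$.
\end{proof}

The algebra $[\bg,\bg]$ is a direct sum of minimal $\sigma$-invariant ideals
$\bg_j$. Each of them is simple, or has the form $\bs\oplus\bs$ with $\sigma$
interchanging the summands. We use the index $j$ for the objects belonging to
$\bg_j$, and put $W_j=\bm\cap\bp_j$. Proposition \ref{compact} settles the compact
simple ideals.

\begin{Prop}\label{list}
Let $\bg_1$ be simple and non-compact, and let $\sigma|_{\bg_1}$ be different from
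$1$ and $\theta$. Then, up to isomorphism, one of the following holds.

{\rm a)} $\sigma$ is trivial on $\bu_1$, a generator of $\bz_1$ acts on $\bp_1$ as
a complex structure $J$, and $\bp_1=W_1\oplus JW_1$.

{\rm b)} $\bg_1=so(8,\CC)$, and $\bk\cap\bg_1$ is $so(7,\CC)$ or $so(7,1)$.

{\rm c)} $\bg_1=so(r,n)$ with $r\in\{4,8\}$ and $n\ge r$, and $\sigma$ acts on
$\bp_1=\R^r\otimes\R^n$ as $\pm A\otimes1$, where $A$ is a reflection in a
hyperplane.
\end{Prop}

\begin{proof}
Since $\bp_1$ generates $\bg_1$, we have $0\ne W_1\ne\bp_1$. By Lemmas \ref{split}
and \ref{lin} both $W_1$ and $W_1^\perp$ have non-zero common complements in
$\bp_1$. A maximal abelian subspace of $\bp_1$ meets every orbit of $C_1$. Hence
\begin{equation}\label{rank}
\text{no eigenspace of $\sigma|_{\bp_1}$ contains a maximal abelian subspace of
$\bp_1$.}
\end{equation}

Suppose that $\sigma$ is trivial on $\bu_1$. It is not trivial on $\bc_1$, because
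$C_1$ is irreducible on $\bp_1$. So $\bg_1$ is of hermitian type and $\sigma=-1$
on the line $\bz_1$. Then $\sigma$ anticommutes with $J$, and a) holds.

Now let $\sigma$ be non-trivial on $\bu_1$. By Proposition \ref{compact}, either
$\sigma$ interchanges two simple ideals of $\bu_1$, or $\bu_1$ has an ideal
$so(8)$. By the list of real simple Lie algebras, $\bg_1$ is one of
\[
so(8,\CC),\quad sl(8,\R),\quad g_{2(2)},\quad su(n,n)\ (n\ge3),\quad
sp(n,n)\ (n\ge2),\quad so(r,n).
\]
Here $su(2,2)$, $sp(1,1)$ and $sl(4,\R)$ are counted among the algebras $so(r,n)$.
In each case $\sigma|_{\bp_1}$ is an orthogonal map normalizing the action of
$C_1$.

{\bf 1.} For $so(8,\CC)$ we have $\bk\cap\bu_1\cong so(7)$. The module
$\bp_1=i\bu_1$ is absolutely irreducible, so $\sigma$ is the linear or the
antilinear extension of $\sigma|_{\bu_1}$. This gives b).

{\bf 2.} For $sl(8,\R)$ the module $\bp_1$ consists of the symmetric matrices of
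trace $0$. An automorphism of $so(8)$ preserving the class of this module fixes
the class of $\R^8$, as the highest weights show. So it is induced by $O(8)$.
Hence $\sigma|_{\bp_1}$ is, up to sign, the conjugation by a reflection, which we
may take to be diagonal. The diagonal matrices contradict (\ref{rank}).

{\bf 3.} For $g_{2(2)}$ the complexification of $\bp_1$ is the module
$\CC^2\otimes S^3\CC^2$ of $su(2)\oplus su(2)$. So the two ideals cannot be
interchanged.

{\bf 4.} Let $\bg_1$ be $su(n,n)$, $sp(n,n)$, or $so(n,n)$ with $n\ge 3$, $n\ne4$
in the last case, and let $\sigma$ interchange the two simple ideals of $\bu_1$.
Then $\bp_1$ is the space of $n\times n$ matrices over $\CC$, $\mathbb H$ or $\R$.
By Schur's lemma $\sigma X=aX^\natural b$ with unitary $a,b$. Here $\natural$ is
the conjugate transposition or, over $\CC$, possibly the transposition. In the
coordinate $Y=Xb^{-1}$ this reads $\sigma Y=dY^\natural$. From $\sigma^2=1$ we get
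$dYd^\natural=Y$ for all $Y$. Thus $d=\pm1$, except for the complex conjugate
transposition, where $d$ is a complex number of modulus $1$. The real diagonal
matrices $Y$, multiplied by $\sqrt d$ in the exceptional case, lie in one
eigenspace. This contradicts (\ref{rank}).

{\bf 5.} In the remaining cases $\bg_1=so(r,n)$, and we may assume that $\sigma$
preserves both $so(r)$ and $so(n)$. This needs a comment only for $so(4,3)$ and
$so(4,4)$. For $so(4,3)$, the irreducible submodules of $\bp_1$ have dimension $3$
for the ideal $so(3)$ and dimension $4$ for the other two simple ideals. For
$so(4,4)$, by triality every permutation of the four simple ideals of $\bu_1$ is
induced by an automorphism of $\bg_1$, and we conjugate $\sigma$ by a suitable
one.

Choose the notation so that $r\ge3$ and $\sigma$ is non-trivial on $so(r)$. By
Schur's lemma $\sigma|_{\bp_1}=A\otimes B$ with $A\in O(r)$, $B\in O(n)$, where
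$A^2$ and $B^2$ are both $1$ or both $-1$. By Proposition \ref{compact}, either
$r=8$ and the centralizer of $A$ is $so(7)$, or $r=4$ and $\det A=-1$. In both
cases $\pm A$ is a reflection, and $B^2=1$. The same proposition shows that
$\pm B$ is the identity or a reflection. If it is a reflection, then for suitable
orthonormal bases all vectors $e_i\otimes f_i$, $i\le\min(r,n)$, lie in one
eigenspace, contrary to (\ref{rank}). So $B=\pm1$. One eigenspace is now
$\R^{r-1}\otimes\R^n$, and (\ref{rank}) gives $n\ge r$.
\end{proof}

So far we have not used the invariance of $V$ under $\bh_0$. The subalgebra $\bh$
need not split along the ideals $\bg_j$. The next lemma shows that enough
invariance nevertheless passes to each simple ideal. For simple $\bg_j$ we put
$\bl_j=[\bm\cap\bu_j,\bm\cap\bu_j]$.

\begin{Lemma}\label{inv}
Let $\bg_1$ be simple. Then $W_1$ has a common complement $V_1$ in $\bp_1$ which
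is invariant under a subalgebra $\bb_1$ of $\bu_1$ with $\bb_1+\bl_1=\bu_1$.
\end{Lemma}

\begin{proof}
For every $j$ we specify a subalgebra $\bl_j\subset\bu_j$ and a subspace
$W_j'\subset\bp_j$ with the following properties:
\begin{itemize}
\item[$(\alpha)$] every element of $\bu_j$ orthogonal to $\bl_j$ is
$U_j$-conjugate into $\bk\cap\bu_j$;
\item[$(\beta)$] $W_j'$ is $\bl_j$-invariant, $\dim W_j'=\dim W_j$, and every
element of $W_j'$ is $C_j$-conjugate into $W_j$.
\end{itemize}
For simple $\bg_j$ take $\bl_j$ as above and $W_j'=W_j$. Then $(\beta)$ is clear.
By Propositions \ref{compact} and \ref{list}, $\sigma$ is trivial on $\bu_j$ apart
from at most one ideal $so(r)$, $r\in\{4,8\}$, where its fixed algebra is
$\bl_j=so(r-1)$. The elements of $so(r)$ orthogonal to $so(r-1)$ are matrices of
rank at most $2$, so they are conjugate into $so(r-1)$. This gives $(\alpha)$. For
$\bg_j=\bs\oplus\bs$ put
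\[ \bl_j=\{(X,\gamma X);\ X\in\bu_{\bs}\},\qquad
W_j'=\{(X,\gamma X);\ X\in\bp_{\bs}\}. \]
By (\ref{chev}), $(X,-\gamma X)$ is conjugate to $(X,X)$, and $(X,\gamma X)$ to
$(X,-X)$. So $(\alpha)$ and $(\beta)$ hold again.

Let $\bl=\bigoplus\bl_j$. In $\bu$ the space $\bh_0^\perp$ is a common complement
of $\bk\cap\bu$. By $(\alpha)$ we have $\bh_0^\perp\cap\bl^\perp=0$, that is,
$\bh_0+\bl=\bu$. Put
\[ \bb=\bh_0\cap\Big(\bu_1\oplus\bigoplus_{j\ne1}\bl_j\Big),\qquad
W'=(\bm\cap\bz)\oplus\bigoplus_{j\ne1}W_j'. \]
The projection $\bb_1$ of $\bb$ to $\bu_1$ satisfies $\bb_1+\bl_1=\bu_1$. By
$(\beta)$ and Lemma \ref{split}, $V$ is a common complement of $W_1\oplus W'$.
Hence $V_1=(V+W')\cap\bp_1$ is a common complement of $W_1$. The algebra $\bb$
preserves $V$, $W'$ and $\bp_1$, and it acts on $\bp_1$ through $\bb_1$.
\end{proof}

We apply this lemma to the cases of Proposition \ref{list}.

In case a) we have $\bl_1=0$, so $V_1$ is $U_1$-invariant. The complex
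$U_1$-module $\bp_1$ is irreducible and is the complexification of $W_1$. Hence
$W_1$ is absolutely irreducible, and every real submodule of $W_1\oplus JW_1$ of
dimension $\dim W_1$ has the form $e^{tJ}W_1$. Thus $V_1$ is conjugate to $W_1$
under $C_1$, which is impossible.

Consider case c) with $n\ge5$. Here $\bb_1+so(r-1)=so(r)\oplus so(n)$. So $\bb_1$
projects onto $so(n)$, and the kernel $\bn=\bb_1\cap so(r)$ satisfies
$\bn+so(r-1)=so(r)$. The group belonging to $\bn$ has an open orbit on $S^{r-1}$,
so it is irreducible on $\R^r$. By Schur's lemma the centralizer of $\bn$ in
$so(r)$ has dimension at most $3$. The ideal of $\bb_1$ complementary to $\bn$ is
isomorphic to the simple algebra $so(n)$ of dimension at least $10$, so it
projects trivially to $so(r)$. Hence $\bb_1=\bn\oplus so(n)$. This algebra is
irreducible on $\R^r\otimes\R^n$, although $0\ne V_1\ne\bp_1$.

Only $r=n=4$ remains in case c). The two signs give the fixed algebras $so(3,4)$
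and $so(3)\oplus so(1,4)$. With Lemma \ref{cover} we have proved:

\begin{Theo}\label{triple}
Let $L$ be a connected Bol loop with reductive $G(L)$. Then its Lie triple system
is the direct sum of an abelian system and of systems of the types {\rm (i)},
{\rm (ii)} and {\rm (iii)} of the Introduction.
\end{Theo}

\section{Bol loops belonging to the octonions}

Let $O$ be the real division algebra of octonions, the split real octonion algebra
or the complex octonion algebra, with norm form $N$. The elements of norm $1$ form
a Moufang loop $\Sigma_7$, $\Sigma_{3,4}$ or $\Sigma_{\CC}$, diffeomorphic to
$S^7$, $S^3\times\R^4$ or $S^7\times\R^7$. Its left translations are linear
isometries of $O$. Its Lie triple system $\bm$ consists of the left
multiplications by pure octonions. These satisfy the Clifford relations, so
$\bm\oplus[\bm,\bm]=so(N)$.

Lemma \ref{cover} gives a Bol triple $(G,\sigma,H)$ in which $G$ is the universal
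covering of $SO_0(N)$. The algebra $\bh$ is the annihilator of $1\in O$. It is the
fixed algebra of the involution $\tau$ induced by $x\mapsto\bar x$. The set
$\Lambda\cap Z$ has two elements, since the left multiplication by $a$ is central
in $SO_0(N)$ only for $a=\pm1$.

In the split case let $\vartheta$ be the automorphism of $O$ which is $1$ on a
subalgebra $\mathbb H$ of Hamilton quaternions and $-1$ on $\mathbb H^\perp$. In
the complex case let $\vartheta$ be the complex conjugation with respect to the
real division algebra. In both cases $\vartheta$ induces a Cartan involution
$\theta$ of $so(N)$, with $\bz=0$. It commutes with $\tau$. It preserves $\bm$ and
$[\bm,\bm]$, so it commutes with $\sigma$. Therefore the following duality
applies.

\begin{Prop}\label{dual}
Let $(G,\sigma,H)$ be a Bol triple with $\bz=0$. Suppose that $\bh$ is the fixed
algebra of an involution $\tau$ commuting with $\theta$. Let $H'$ be the identity
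component of the fixed group of $\tau\theta$. Then $(G,\sigma\theta,H')$ is a Bol
triple.
\end{Prop}

\begin{proof}
We mark the objects belonging to $(G,\sigma\theta,H')$ by a prime. Then
\[
\bm'\cap\bu=\bm\cap\bu,\quad \bh'\cap\bu=\bh\cap\bu,\quad
\bm'\cap\bp=(\bm\cap\bp)^\perp,\quad \bh'\cap\bp=(\bh\cap\bp)^\perp .
\]
Since $\bm$ and $\bh$ are $\theta$-invariant, (\ref{T}) and Lemma \ref{lin} a) show
that $\bh'\cap\bu$ and $\bh'\cap\bp$ are common complements of $\bm'\cap\bu$ and
$\bm'\cap\bp$ for the group $U$. In particular $\dim\bh'=\dim\bk'$. We check the
conditions of Proposition \ref{crit}.

We have $H'=(H'\cap U)\exp(\bh'\cap\bp)$, and $H'\cap U$ is a maximal compact
subgroup of $H'$. If $X\in\bm'\cap\bu$ is conjugate into $\bh'$, then it is
conjugate into $\bh'\cap\bu$, and this can be achieved by an element of $U$. Hence
$X=0$, and (E) holds.

Fix a closed Weyl chamber in $\bp$, and let $\mu(g)$ be its unique element with
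$g\in U\exp(\mu(g))U$. The map $\mu$ is proper. For compact $D$, the differences
$\mu(d_1gd_2)-\mu(g)$ with $d_1,d_2\in D$ and $g\in G$ are bounded (\cite{Be},
Proposition 5.1). By (\ref{M}) and the decomposition of $H'$, the sets
$\mu(\Lambda')$ and $\mu(H')$ consist of those elements of the chamber which are
$U$-conjugate into $\bm'\cap\bp$, respectively $\bh'\cap\bp$. They are closed
cones meeting only in $0$. Hence $\mu$ is bounded on the closed set
$\Lambda'\cap DH'D$, and (P) holds.
\end{proof}

Let $B_{15}$ and $B_{28}$ be the loops obtained in this way from $\Sigma_{3,4}$
and $\Sigma_{\CC}$. In the split case $\bh'=so(3)\oplus so(1,4)$ is the stabilizer
of the space $P$ of pure quaternions. In the complex case $\bh'=so(7,1)$ is the
stabilizer of the real subspace $P$ spanned by the scalar $i$ and the pure real
octonions. So the loops have dimensions $15$ and $28$. As $\sigma\theta$ is not
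trivial on $\bu$, Theorem \ref{triple} identifies their symmetric pairs with those
in the table.

By Mostow's decomposition, $\Lambda'$ is the vector bundle over $U/U^\sigma=S^3$,
respectively $S^7$, with the fibres $\Ad(v)(\bm'\cap\bp)$, $v\in U$. The
projection along $\bh'\cap\bp$ trivializes it. Hence the manifolds are
$S^3\times\R^{12}$ and $S^7\times\R^{21}$. From (\ref{M}) we get
$\Lambda'\cap U=\Lambda\cap U$, so $\Lambda'\cap Z$ has two elements. By Lemma
\ref{normal} each of the five loops has exactly one non-trivial proper factor
loop, and this is simple.

The factor loops of $B_{15}$ and $B_{28}$ have geometric models. The kernel of
$G\to SO_0(N)$ lies in $H\cap U=H'\cap U$. The stabilizer of $P$ in $SO_0(N)$ has
two components, and $-1$ does not lie in the identity component. Consequently the
left translations of $B_{15}$ and $B_{28}$ generate $SO_0(N)$, and the factor
loops are realized on the orbit of $P$.

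These loops are not Moufang. Indeed, the Lie triple product of a Moufang loop is
expressed by the product of its Malcev algebra \cite{Lo2}. Since $\bm'$ is simple,
the Malcev algebra would be simple. It is not a Lie algebra, because
$\dim G(L)>\dim L$. But a real simple non-Lie Malcev algebra has dimension $7$ or
$14$ \cite{Ku}. The same argument applies to all isotopes.

For a Bruck loop the Lie algebra of the stabilizer is the fixed algebra of the
involution. Here this is impossible by (\ref{T}), since the non-zero elements of
$\bm'\cap\bu$ are conjugate into $\bk'$, as we saw in the proof of Lemma
\ref{inv}. This proves:

\begin{Theo}\label{exist}
The five loops in the table of the Introduction exist, and each is a double
covering of a simple Bol loop. The simple factor loop of $B_{15}$ is realized on
the positive definite $3$-dimensional subspaces of $\R^{4,4}$. That of $B_{28}$ is
realized on the real forms of signature $(7,1)$ of the quadratic space $\CC^8$.
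Neither these two loops nor their double coverings are isotopic to Moufang loops
or to Bruck loops.
\end{Theo}

Direct products of vector groups, simple Lie groups, Bruck loops of hyperbolic
type and these five loops realize all direct sums in Theorem \ref{triple}. This
completes the proof of part b) of the main theorem.

\section{Bol loops whose left translations generate a simple Lie group}

Let $G(L)$ be simple and let $L$ not be a group. By Lemma \ref{cover} and
Section 3, $L$ is covered by the loop of a Bol triple $(G,\sigma,H)$ with simple
$G$, where either $\sigma=\theta$ or $(\bg,\bk)$ is one of the five exceptional
pairs. We show that in each case $\bh$ is unique up to conjugation and
automorphisms commuting with $\sigma$. These operations do not change the
isotopism class.

{\bf 1.} Let $\sigma=\theta$. Then $\dim\bh=\dim\bc$, and $\bu\subset\bh$ by Lemma
\ref{split}. If $\bz=0$, we have $\bh=\bc$. If $\bz\ne0$ and $\bu\ne0$, then $V$ is
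a line in $\bz\oplus\bp$ on which $U$ acts trivially. The group $U$ has no
non-zero fixed vector in the irreducible $C$-module $\bp$. So $V=\bz$ and
$\bh=\bc$.

If $\bu=0$, then $\bg=sl_2(\R)$ and $\dim\bh=1$. Suppose that $\bh$ is hyperbolic
or parabolic. Write a central element $z\ne1$ of $G$ as $\exp(X)\exp(-Y)$ with
$X\in\bp$ and $Y\in\bh$. The maps $\operatorname{ad}X$ and $\operatorname{ad}Y$ have
real eigenvalues and the same exponential. Hence $X=Y$ and $z=1$, a contradiction.
So $\bh$ is elliptic, and conjugate to $\bc$.

Thus in all these cases we obtain the Bruck loop of hyperbolic type. Here
$\Lambda=\exp\bp$ meets $Z$ only in $1$.

{\bf 2.} Let $\bg=so(8)$. The compact simply connected $7$-manifold $G/H$ has a
Riemannian metric with a $28$-dimensional isometry group, so it is a round sphere.
Hence $\bh$ is the image of $so(7)$ under an automorphism of $so(8)$. These images
form three conjugacy classes, on which the outer automorphism group acts as the
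symmetric group. The class of $\bk$ is excluded by (\ref{T}), and $\sigma$
interchanges the other two.

{\bf 3.} Let $\bg=so(8,\CC)$. By Lemma \ref{split} the argument of case 2 applies
to $\bh_0\subset\bu$, so we may regard $\bh_0\cong so(7)$ as given. Write
$\bu=\bh_0\oplus\bq$, where $\bq$ is an absolutely irreducible $7$-dimensional
module with $[\bq,\bq]=\bh_0$. Then $\bh/\bh_0$ is a submodule of
$i\bh_0\oplus\bq\oplus i\bq$. For $\bk=so(7,\CC)$ it has dimension $21$, which
forces $\bh=\bh_0\oplus i\bh_0$. For $\bk=so(7,1)$ it has dimension $7$, so
$\bh=\bh_0\oplus\zeta\bq$ with $\zeta\in\CC\setminus\{0\}$. Since $\bh$ is a
subalgebra, $\zeta^2$ is real. Since $\bh\cap\bu=\bh_0$, we obtain
$\bh=\bh_0\oplus i\bq$.

{\bf 4.} Let $\bg=so(4,4)$. Then $\bu=\ba_1\oplus\ba_2\oplus\ba_3\oplus\ba_4$ with
$\ba_i\cong su(2)$. The involution $\sigma$ interchanges $\ba_1$ and $\ba_2$ and
is trivial on $\ba_3\oplus\ba_4$. By Lemma \ref{split} the algebra $\bh_0$ projects
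onto $\ba_3\oplus\ba_4$ with a $3$-dimensional kernel. This kernel is $\ba_1$,
$\ba_2$ or the graph of an isomorphism between them. A graph is conjugate to
$\bk\cap(\ba_1\oplus\ba_2)$ and is excluded by (\ref{T}). After applying $\sigma$
if necessary, $\bh_0$ is the sum of $\ba_1$ and the graph of a homomorphism
$\varphi:\ba_3\oplus\ba_4\to\ba_2$.

The $\bh_0$-invariant space $V$ has dimension $\dim(\bk\cap\bp)\in\{4,12\}$. The
algebra $\ba_1\oplus\ba_3\oplus\ba_4$ is irreducible on $\bp=\R^4\otimes\R^4$, so
$\varphi\ne0$. Hence $\varphi$ vanishes on one summand and is an isomorphism on
the other. A reflection of the second factor $\R^4$ commutes with $\sigma$ and
interchanges $\ba_3$ and $\ba_4$, and all automorphisms of $\ba_2$ are inner. So we
may regard $\bh_0$ as given.

The complexification of $\bp$ is $(\CC^2)^{\otimes4}$. Hence $\bp$ is the sum of
two irreducible $\bh_0$-modules, of dimensions $4$ and $12$, while $\bu/\bh_0$ is
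irreducible of dimension $3$. Thus $\bg/\bh_0$ has only one submodule of dimension
$\dim V$, and $\bh$ is determined.

It follows that in cases 2--4 the universal covering of $L$ is isotopic to one of
the five loops of Theorem \ref{exist}. In every case the kernel of the covering is
a proper normal subloop, so Lemma \ref{normal} determines $L$. The manifolds of
the ten exceptional loops are pairwise non-diffeomorphic. We obtain the following
result, which together with Theorem \ref{exist} is part a) of the main theorem.

\begin{Theo}
A connected Bol loop whose left translations generate a simple Lie group is a Lie
group, or is isotopic to a Bruck loop of hyperbolic type, or is isotopic to
exactly one of the loops $\Sigma_7$, $\Sigma_{3,4}$, $\Sigma_{\CC}$, $B_{15}$,
$B_{28}$ and their five simple factor loops.
\end{Theo}

\section{Bol loops on semisimple group spaces}

Let $G(L)$ be semisimple, and let the Lie triple system of $L$ be that of a simply
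connected semisimple group $S$ with Lie algebra $\bs$. In Lemma \ref{cover} the
algebra $\bk=[\bm,\bm]$ acts faithfully on $\bm$, so $\bm$ determines
$(\bg,\sigma)$. Hence $G=S\times S$, the involution $\sigma$ interchanges the
factors, and $\Lambda=\{(x,x^{-1});\ x\in S\}$. We compare $\Lambda$ with the
subgroup $\Delta=\{(x,\gamma(x));\ x\in S\}$. It is the stabilizer of $1$ for the
action $(a,b)x=ax\gamma(b)^{-1}$ of $G$ on $S$.

The groups $C_{\bs}$ and $\exp\bz_{\bs}$ are compact modulo the centre of $S$. So
every $x\in S$ can be written as $x=\zeta d\exp X$, where $\zeta\in\exp\bz_{\bs}$
is central, $d$ lies in a fixed compact set and $X\in\bp_{\bs}$. By (\ref{chev})
we have $\gamma(\zeta)=\zeta^{-1}$ and $\gamma X=-\Ad(c)X$, where $c$ can also be
taken from a fixed compact set. Then
\[ \gamma(x)=\gamma(d)c\cdot x^{-1}\cdot dc^{-1}. \]
Thus $\Delta\subset D_0\Lambda D_0$ and $\Lambda\subset D_0\Delta D_0$ for some
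compact $D_0\subset G$. For a closed connected subgroup $H$, condition (P) is
therefore equivalent to the compactness of all sets $H\cap D\Delta D$ with compact
$D$. This means that $H$ acts properly on $G/\Delta=S$.

Suppose that the action is proper. Its stabilizers $H\cap g\Delta g^{-1}$ are then
compact. Up to conjugation, the elements of the Lie algebra of $\Delta$ which
generate relatively compact groups are the pairs $(X,\gamma X)$, $X\in\bu_{\bs}$.
By (\ref{chev}) they are conjugate to the elements $(X,-X)$ of $\bm\cap\bu$. So (E)
holds if and only if all stabilizers are finite.

If the stabilizers are finite and $\dim H=\dim S$, then all orbits are open. So
$H\to S$ is a covering, and hence a diffeomorphism. Conversely, a simply
transitive action is proper and free. Proposition \ref{crit} now gives part c) of
the main theorem:

\begin{Theo}
Let $S$ be a simply connected semisimple Lie group and $H$ a closed subgroup of
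$S\times S$. Then $(S\times S,\sigma,H)$ is a Bol triple if and only if the action
$(a,b)x=ax\gamma(b)^{-1}$ of $H$ on $S$ is simply transitive.
\end{Theo}

The subgroups of the form $H=A\times B$ correspond to the exact factorizations of
$S$. This is the case discovered by Nagy \cite{GN}.

\section{Construction of a simple Bol loop on a reducible symmetric space}

We modify Nagy's construction by using the section of a Bruck loop in place of one
of the two subgroups. Let $S=PSL_2(\R)$ act on the hyperbolic plane $\cal H$, and
let $Q=\exp\bp\subset S$ be the section of the hyperbolic plane loop. The group
$S^3$ acts faithfully on ${\cal H}\times S$ by $(a,b,c)(v,w)=(av,bwc^{-1})$. The
set
\[ \Lambda=\{(x,x^{-1},t);\ x\in S,\ t\in Q\} \]
generates $S^3$ and satisfies $\lambda\Lambda\lambda=\Lambda$ for
$\lambda\in\Lambda$. The element $(x,x^{-1},t)$ maps $(v,w)$ to $(v',w')$ if and
only if
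\[ x=wt^{-1}w'^{-1}\qquad\text{and}\qquad t(w^{-1}v')=w'^{-1}v . \]
Since $Q$ is sharply transitive on $\cal H$, there is exactly one solution, and it
depends differentiably on the two points. So $\Lambda$ defines a $5$-dimensional
Bol loop.

Let $M$ be the kernel of the action of $S^3$ on the cosets of a normal subloop.
The subloop equals both $Me$ and $(\Lambda\cap M)e$. The group $M$ is a product of
some of the three factors $S_1,S_2,S_3$. For
$M=S_1,\,S_2,\,S_3,\,S_1S_2,\,S_1S_3,\,S_2S_3$ the orbit $Me$ has dimension
$2,3,3,5,5,3$, whereas $\Lambda\cap M$ has dimension $0,0,2,3,2,2$. Hence the loop
is simple. Its left translations generate a $9$-dimensional semisimple group, so
it is a further loop missing from the list in \cite{F2}.

\end{document}
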